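\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SPT}{\operatorname{SPT}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Grad}{\operatorname{Grad}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{Free phases of Majorana fermions: \\ A proof by two-by-two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stehouwer's theorem that the symmetry-protected topological (SPT) phases of neutral free fermions with symmetry algebra $A$ form the group $K_2(A^{op})$.
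Here $A$ is any $\Z_2$-graded real $C^*$-algebra, with or without unit.
The proof identifies $Cl_{+2}\otimes A^{op}$ with the $2\times 2$ matrices over $A$ and multiplies polarizations by one fixed matrix of square $-1$.
It needs no graded modules, no conjugate modules and no periodicity theorem.
The same multiplication gives the comparison with Freed--Moore $K$-theory for charged fermions.
\end{abstract}

\tableofcontents

\section{Introduction}

Gapped systems of free fermions are classified up to deformation by $K$-theory, as proposed by Kitaev~\cite{kitaev} and developed by Freed--Moore~\cite{freedmoore} and Thiang~\cite{thiang}.
When charge is conserved, a flattened Hamiltonian has square $+1$, and a pair of them is a cycle for Karoubi's $K$-theory~\cite{karoubi68,karoubibook}.
Neutral fermions live on a real space, where the corresponding operator is a \emph{polarization} and has square $-1$.
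Stehouwer~\cite{stehouwer} defined the group $\SPT^A$ of neutral phases using pairs of polarizations, and computed it as follows.

\begin{theorem}[Theorem~\ref{th:neutral}]
\label{th:intro1}
For every $\Z_2$-graded real $C^*$-algebra $A$, there is an isomorphism $\SPT^A\cong K_2(A^{op})$.
\end{theorem}

The proof in \cite[Section 3.4]{stehouwer} adjoins a Clifford generator and passes to graded modules.
It then conjugates these into graded modules over the opposite algebra.
Conjugation respects composition only up to signs, and its continuity takes a separate argument.
Finally, the extra generator is removed by proving a $(1,1)$-periodicity for $\SPT$.

In this paper, we replace that argument by a single identity between algebras.
Let $\omega\in M_2(\R)$ be the rotation by a right angle.
We show that $Cl_{+2}\otimes A^{op}$ is the matrix algebra $M_2(A)$, with its entrywise grading composed with conjugation by $\omega$.
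Its modules are therefore the doubles $M\oplus M$ of $A$-modules, and the gradings of $M\oplus M$ are exactly the operators
\[
\begin{pmatrix} 0 & -J\\ J & 0\end{pmatrix}
\]
with $J$ a polarization of $M$.
So the two groups in Theorem~\ref{th:intro1} have the same cycles and the same relations.

Using the charge operator in place of $\omega$ gives the second theorem of \cite{stehouwer}.

\begin{theorem}[Theorem~\ref{th:charged}]
\label{th:intro2}
Let $C$ be the unit charge group $C^*$-algebra of a Freed--Moore group, with its time-reversal grading $\theta$ and its particle-hole grading $c$. Then
\[
K_0^c(C)\cong \SPT^{C}\cong K_2(C^{op}),
\]
where the last two groups are formed using $\theta$.
\end{theorem}

The first group is the Freed--Moore $K$-theory. Warning~\ref{warn:op} explains how to read the opposite algebra that appears in its definition in \cite{stehouwer}.

Our ingredients are classical.
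When $A$ is a Clifford algebra, the identity above is the one with which Atiyah, Bott and Shapiro tabulate Clifford algebras \cite[Proposition 4.2]{abs}.
Karoubi \cite[Section 2]{karoubireal} combines its bundle version with Morita's theorem to pass between positive and negative Clifford modules, and this is the closest earlier argument we know.
Untwisting a graded tensor product by an element that implements the grading is standard \cite[Section 14.5]{blackadar}.
Multiplying a polarization by a complex structure is how charge is handled in \cite[Section 5.2]{stehouwer}.
What we add is the observation that the one matrix $\omega$ accounts for the opposite algebra, the shift by two and the sign of the square together.
This reduces the neutral theorem to the elementary argument for the charged case.

There are two other comparisons of the signs of the square.
Gomi and Yamashita~\cite{gomiyamashita} relate mass terms to gradations on Clifford module bundles through the ungraded isomorphism $Cl_{p,q+1}\cong Cl_{q,p+1}$, in their notation.
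Aretz and Stehouwer~\cite{aretzstehouwer} compare the conventions for graded $K$-theory at the level of spectra, within a theory built on $\infty$-categorical group completion.
We use neither.

Section~\ref{sec:neutral} recalls the definitions and proves Theorem~\ref{th:intro1}; the whole proof is Section~\ref{sec:proof}.
Section~\ref{sec:charged} treats charge.
Appendix~\ref{sec:unitization} proves a standard excision property, which is needed only for Theorem~\ref{th:intro2} and only when $C$ has no unit.

\subsubsection*{Conventions}

Algebras are real $C^*$-algebras, and modules are ungraded, finitely generated, projective left modules.
We record a $\Z_2$-grading of an algebra by its automorphism $\alpha(a)=(-1)^{|a|}a$, where $|a|\in\{0,1\}$.
As in \cite{stehouwer}, opposites and tensor products carry Koszul signs:
\begin{align*}
a^{op}b^{op}&=(-1)^{|a||b|}(ba)^{op}, & (a^{op})^*&=(-1)^{|a|}(a^*)^{op},\\
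(x\otimes a)(y\otimes b)&=(-1)^{|a||y|}xy\otimes ab, & (x\otimes a)^*&=(-1)^{|x||a|}x^*\otimes a^*.
\end{align*}
The Clifford algebra $Cl_{p,q}$ has $p$ odd unitary generators of square $+1$ and $q$ of square $-1$. We put $Cl_{+n}=Cl_{n,0}$ and $Cl_{-n}=Cl_{0,n}$.

\section{Neutral phases and Karoubi \texorpdfstring{$K$}{K}-theory}
\label{sec:neutral}

\subsection{Polarizations and gradings}

We recall the definitions from \cite[Section 3]{stehouwer}.
Let $(A,\alpha)$ be a unital graded algebra and $M$ an $A$-module.
A real-linear map $T\colon M\to M$ is \emph{skew-linear} if $Ta=\alpha(a)T$ for all $a\in A$.
The module $M$ inherits a Banach space topology as a summand of some $A^n$.
Linear and skew-linear maps out of $A^n$ are determined by the images of the basis vectors, so they are bounded. The same follows for summands, and in particular the topology of $M$ does not depend on choices.

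\begin{definition}
A \emph{polarization} of $M$ is a skew-linear map of square $-1$, and a \emph{grading} of $M$ is a skew-linear map of square $+1$.
They form spaces $\Pol_A(M)$ and $\Grad_A(M)$ in the operator norm topology.
\end{definition}

\begin{definition}
Consider triples $(M,T_1,T_2)$ with $T_1,T_2\in\Pol_A(M)$.
A triple is \emph{elementary} if $T_1$ and $T_2$ are joined by a path in $\Pol_A(M)$.
Two triples are \emph{equivalent} if, after adding an elementary triple to each, some module isomorphism intertwines their operators.
The equivalence classes form the group $\SPT^A$ under direct sum.
Using $\Grad$ instead of $\Pol$ defines the \emph{Karoubi $K$-theory} $K_0(A)$, and $K_n(A):=K_0(Cl_{+n}\otimes A)$.
\end{definition}

A graded unital homomorphism $A\to A'$ acts on these groups by sending $M$ to $A'\otimes_A M$ and $T$ to $\alpha'\otimes T$.
For the quotient by a graded ideal $I$, this is the passage to $M/IM$.
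If $A$ has no unit, we put $A_+=A\oplus\R$ and
\[
\SPT^A:=\ker(\SPT^{A_+}\to\SPT^\R),\qquad K_n(A):=\ker(K_n(A_+)\to K_n(\R)).
\]

\subsection{The shift by two}
\label{sec:proof}

If $u$ is an even unitary with $u^2=-1$ in a graded algebra $(B,\beta)$, then
\[
\beta^u(b):=u\beta(b)u^{-1}
\]
is another grading of $B$, for which $u$ is again even.

\begin{lemma}
\label{lem:sign}
For every $B$-module $N$, the map $J\mapsto uJ$ is a homeomorphism $\Pol_{(B,\beta)}(N)\to\Grad_{(B,\beta^u)}(N)$.
It induces an isomorphism $\SPT^{(B,\beta)}\cong K_0(B,\beta^u)$.
\end{lemma}

\begin{proof}
The equation $Jb=\beta(b)J$ is equivalent to $(uJ)b=\beta^u(b)(uJ)$.
If it holds for all $b$, then $J$ commutes with $u$, and so $(uJ)^2=-J^2$.
Multiplication by $u$ is continuous with continuous inverse, and it commutes with module isomorphisms and direct sums.
\end{proof}

We identify $Cl_{+2}$ with $M_2(\R)$ through the generators $e_1,e_2$ below, and set
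\[
e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\omega=e_2e_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $\omega^2=-1$, $\omega^*=-\omega$, and $\omega x=(-1)^{|x|}x\omega$ for homogeneous $x\in Cl_{+2}$.
For a unital graded algebra $(A,\alpha)$, we also write $\alpha$ for the entrywise grading of $M_2(A)$.
Inside $M_2(A)$, the subalgebra $M_2(\R)$ is $\alpha$-even and commutes with the scalar matrices $a\in A$.

\begin{lemma}
\label{lem:matrix}
There is an isomorphism of graded $C^*$-algebras
\[
\Phi\colon Cl_{+2}\otimes A^{op}\to (M_2(A),\alpha^\omega),\qquad x\otimes a^{op}\mapsto x\,\omega^{|a|}a^*.
\]
\end{lemma}

\begin{proof}
For each fixed parity of $a$, the map is the tensor product of the linear bijections $x\mapsto x\omega^{|a|}$ and $a\mapsto a^*$. Hence it is bijective.
Since $\omega^{|a|}\omega^{|b|}=(-1)^{|a||b|}\omega^{|ba|}$, we have
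\[
(x\,\omega^{|a|}a^*)(y\,\omega^{|b|}b^*)=(-1)^{|a||y|+|a||b|}\,xy\,\omega^{|ba|}(ba)^*,
\]
which is the image of $(x\otimes a^{op})(y\otimes b^{op})$.
The adjoint of $x\omega^{|a|}a^*$ is $(-1)^{|a|+|x||a|}x^*\omega^{|a|}a$, which is the image of $(x\otimes a^{op})^*$.
Finally, $\alpha^\omega$ multiplies $x\omega^{|a|}a^*$ by $(-1)^{|x|+|a|}$.
\end{proof}

\begin{theorem}
\label{th:neutral}
For every graded real $C^*$-algebra $A$ we have $\SPT^A\cong K_2(A^{op})$.
If $A$ is unital, the isomorphism is
\[
[M,J_1,J_2]\mapsto\left[M\oplus M,\begin{pmatrix}0&-J_1\\J_1&0\end{pmatrix},\begin{pmatrix}0&-J_2\\J_2&0\end{pmatrix}\right],
\]
where $Cl_{+2}\otimes A^{op}$ acts on $M\oplus M$ through $\Phi$.
\end{theorem}

\begin{proof}
Suppose $A$ is unital.
Taking column vectors, $M\mapsto M\oplus M$, is the usual equivalence from $A$-modules to $M_2(A)$-modules.
The module $M\oplus M$ carries the product topology, because a summand $M\subseteq A^{2n}$ gives the summand $M\oplus M\subseteq M_2(A)^n$.
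A polarization of $M\oplus M$ commutes with the even subalgebra $M_2(\R)$, so it has the form $J\oplus J$.
Moreover, $J\oplus J$ is a polarization exactly when $J$ is one.
Thus $\Pol_A(M)$ is homeomorphic to $\Pol_{(M_2(A),\alpha)}(M\oplus M)$, compatibly with isomorphisms and sums.
Together with Lemma~\ref{lem:sign} for $u=\omega$ and Lemma~\ref{lem:matrix}, this gives
\[
\SPT^A\cong\SPT^{(M_2(A),\alpha)}\cong K_0(M_2(A),\alpha^\omega)\cong K_0(Cl_{+2}\otimes A^{op})=K_2(A^{op}).
\]

If $A$ has no unit, apply this to $A_+$ and to $\R$, noting that $(A_+)^{op}=(A^{op})_+$.
The map $\Phi$ carries the ideal $Cl_{+2}\otimes A^{op}$ onto $M_2(A)$, and reducing $M\oplus M$ modulo $M_2(A)$ gives $M/AM\oplus M/AM$.
So the displayed formula commutes with the maps induced by $A_+\to\R$, and it restricts to an isomorphism of their kernels.
\end{proof}

\begin{remark}
In the unital case no stabilization took place: we showed that $\Pol_A(M)$ is homeomorphic to $\Grad_{Cl_{+2}\otimes A^{op}}(M\oplus M)$ for each single module $M$.
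\end{remark}

\begin{remark}
Physically, $M\oplus M=M\otimes_\R\C$ is Nambu space, and $\omega$ is multiplication by $i$.
If $J=-iH/|H|$ comes from a Bogoliubov--de-Gennes Hamiltonian $H$, then the associated grading is $H/|H|$.
The two Clifford generators are particle-hole conjugation $e_1=\gamma$ and $e_2=i\gamma$, which both anticommute with $H$.
\end{remark}

\section{Charged phases and Freed--Moore \texorpdfstring{$K$}{K}-theory}
\label{sec:charged}

With a conserved charge, the element $u$ of Lemma~\ref{lem:sign} is present without doubling.
For group algebras it generally lies only in the multiplier algebra $\mathcal M(A)$.

\begin{proposition}
\label{prop:charged}
Let $(A,\alpha)$ be a graded algebra and $u\in\mathcal M(A)$ an even unitary with $u^2=-1$.
Then $\SPT^{(A,\alpha)}\cong K_0(A,\alpha^u)$.
\end{proposition}

\begin{proof}
For unital $A$ this is Lemma~\ref{lem:sign}.
Otherwise, let $R=A\oplus\C$ be the unitization in which $i\in\C$ multiplies $A$ on either side as $u$ does.
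It is a $C^*$-subalgebra of $\mathcal M(A)\oplus\C$, via $a+x+iy\mapsto(a+x+yu,\,x+iy)$.
Extend $\alpha$ to $R$ by making $\C$ even.
Lemma~\ref{lem:sign} applies to $i\in R$ and to $i\in R/A=\C$, and multiplication by $i$ commutes with reduction modulo $A$. Hence
\[
\ker\bigl(\SPT^{(R,\alpha)}\to\SPT^\C\bigr)\cong\ker\bigl(K_0(R,\alpha^i)\to K_0(\C)\bigr).
\]
By Lemma~\ref{lem:excision}, these kernels are $\SPT^{(A,\alpha)}$ and $K_0(A,\alpha^u)$.
\end{proof}

A \emph{Freed--Moore group} is an extension $1\to U(1)\to G^\tau\to H\to1$ together with continuous homomorphisms $\theta,\phi\colon H\to\Z_2$, such that $h\in H$ acts on $U(1)$ by complex conjugation exactly when $\phi(h)=1$.
The groups are second countable, and locally compact so that crossed products are defined.
We put $c=\theta+\phi$.

The \emph{unit charge group algebra} is the twisted crossed product $C=\C\rtimes_\tau H$, where $\tau$ is a Borel cocycle for the extension \cite[Section 5.3]{stehouwer}.
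It is a completion of $L^1(H,\C)$.
Each of $\chi=\theta,\phi,c$ grades it by $f\mapsto(-1)^\chi f$, and we write $K_0^c(C)$ for the $K$-theory in the grading $c$.

\begin{theorem}
\label{th:charged}
There are isomorphisms $K_0^c(C)\cong\SPT^C\cong K_2(C^{op})$, where the last two groups are formed using $\theta$.
\end{theorem}

\begin{proof}
The scalar $i\in\C$ defines a $\theta$-even unitary $u\in\mathcal M(C)$ of square $-1$, with
\[
(uf)(h)=if(h),\qquad (fu)(h)=(-1)^{\phi(h)}if(h).
\]
So $ufu^{-1}=(-1)^\phi f$, and twisting the grading $\theta$ by $u$ gives the grading $c$.
Now apply Proposition~\ref{prop:charged} and Theorem~\ref{th:neutral}.
\end{proof}

\begin{warning}
\label{warn:op}
In \cite[Section 5.4]{stehouwer}, Freed--Moore $K$-theory is written as $K_0^c$ of an opposite of $C$, on account of left and right conventions.
This has to be the ordinary opposite, without Koszul sign.
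That algebra is isomorphic to $C$ through $*$, so Theorem~\ref{th:charged} is \cite[Theorem 1.2]{stehouwer} in this reading.

With a Koszul sign for either grading, the statement would be false.
To see this, we use $K_0(Cl_{p,q})\cong KO_{p-q}(\pt)$ and two algebras computed in \cite[Section 6]{stehouwer}.
\begin{enumerate}
\item In class D, the algebra $C$ is $M_2(\R)$, with $\theta$ trivial and $(C,c)\cong Cl_{+2}$. Then $\SPT^C\cong\Z_2$, whereas the Koszul opposite for $c$ gives $K_0(Cl_{-2})=0$.
\item In class BDI we have $(C,\theta)\cong Cl_{2,1}$, so $\SPT^C\cong K_0(Cl_{3,2})\cong\Z_2$. For the Koszul opposite with respect to $\theta$, Proposition~\ref{prop:charged} and Theorem~\ref{th:neutral} give $K_0^c(C^{op})\cong K_2(C)=K_0(Cl_{4,1})=0$.
\end{enumerate}
\end{warning}

\appendix

\section{Changing the unitization}
\label{sec:unitization}

The following form of excision is well known in graded $K$-theory, compare \cite{vandaele,aretzstehouwer}.
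We include the usual argument, which works for both signs of the square.

\begin{lemma}
\label{lem:excision}
Let $R=A\oplus D$ be a unital graded algebra, where $A$ is a graded ideal and $D$ is a graded subalgebra containing the unit.
Let $F$ be $\SPT$ or $K_0$.
Then the inclusion $A_+\subseteq R$ induces an isomorphism
\[
\ker\bigl(F(A_+)\to F(\R)\bigr)\cong\ker\bigl(F(R)\to F(D)\bigr).
\]
\end{lemma}

\begin{proof}
Put $s=-1$ for $\SPT$ and $s=1$ for $K_0$.
Call a skew-linear map of square $s$ a \emph{structure}, and write $\simeq$ for homotopy of structures.
The \emph{standard} structure on $R^2$ is $E(a,b)=(s\alpha(b),\alpha(a))$, and we also write $E$ for its direct sums on $R^{2n}$.
We first note three facts, valid over any unital graded algebra.

\begin{enumerate}[(i)]
\item \emph{The class $[M,T,S]$ vanishes if and only if $T\oplus U\simeq S\oplus U$ for some structure $U$. It depends on $T$ only up to homotopy.}

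The first claim says that the triple becomes elementary after adding an elementary triple, which is the definition.
For the second, conjugation by rotations gives $T\oplus S\simeq S\oplus T$.
So if $T\simeq T'$, then $[M,T,S]$ and $[M,T',S]$ are both inverse to $[M,S,T']$.

\item \emph{Every pair $(M,S)$ is a direct summand of some $(R^{2n},E)$.}

For generators $m_1,\dots,m_n$ of $M$, the surjection $(a_k,b_k)_k\mapsto\sum_k (a_km_k+b_kSm_k)$ intertwines $E$ with $S$.
If $\sigma$ is a linear section, then $\frac12(\sigma+E\sigma S^{-1})$ is a linear section that intertwines $S$ with $E$.

\item \emph{Every path of structures has the form $T_t=g_tT_0g_t^{-1}$, for a path of module automorphisms with $g_0=1$.}

If $T'$ is close to $T$, then $g=\frac12(1+T'T^{-1})$ is linear and invertible, and $gT=T'g$.
Now subdivide the interval.
\end{enumerate}

By (i) and (ii), every class has the form $[R^{2n},T,E]$. It vanishes exactly when $T\simeq E$ after adding copies of $(R^2,E)$.
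Describe operators on $R^{2n}$ by their matrices, and let a bar denote the entrywise projection $R\to D\subseteq R$.
Call $T$ \emph{normalized} if $\ol T=E$.
The normalized structures over $R$ and over $A_+$ form the same space, and they define elements of the two kernels.

Suppose $[R^{2n},T,E]$ lies in the kernel.
After increasing $n$, we have $\ol T\simeq E$ over $D$.
By (iii), $\ol T=gEg^{-1}$ for an automorphism $g$ over $D$ that is connected to $1$.
Then $g^{-1}Tg$ is normalized and homotopic to $T$.
This proves surjectivity.
Taking $D=\R$, it also shows that every element of the kernel for $A_+$ has a normalized representative.

For injectivity, suppose $T$ is normalized and its class vanishes over $R$.
After increasing $n$, there is a path $T_t$ from $T$ to $E$.
By (iii), $\ol{T_t}=g_tEg_t^{-1}$ with $g_t$ over $D$ and $g_0=1$.
Since $\ol{T_1}=E$, the automorphism $g_1$ commutes with $E$.
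Hence $g_t^{-1}T_tg_t$ is a path of normalized structures from $T$ to $E$, and the class vanishes over $A_+$.
\end{proof}

\end{document}
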